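\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\dq}{A/^{\mathbb{L}}\kern-2pt AeA}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Def}{\mathrm{Def}^{\mathrm{fr}}}
\newcommand{\thick}{\mathbf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ty}{Ty}

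\title{The derived quotient, power series, and matrix factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Booth's two main theorems on the derived quotient of an algebra by an idempotent. We obtain the prorepresentability theorem by completing a free resolution and applying Nakayama's lemma, with no use of Koszul duality or Maurer--Cartan theory. We obtain the recovery theorem for hypersurfaces by computing the zeroth Hochschild cohomology of the derived quotient from a Koszul complex, with no use of the Hua--Keller theorem.
\end{abstract}

\section{Introduction}

To an algebra $A$ and an idempotent $e\in A$, Braun--Chuang--Lazarev \cite{bcl} attach a differential graded algebra (dga) $\dq$, whose zeroth cohomology is $A/AeA$. The two main theorems of Booth's paper \cite{booth} describe what this dga knows: it prorepresents the framed deformations of a simple module, and, when $A$ is a partial resolution of an isolated hypersurface singularity, it determines the singularity. The existing proofs pass through an intermediate object, namely the Koszul dual in the first case and the dg singularity category in the second. We prove both theorems by computing with the derived quotient itself. No result of \cite{booth} or of its sequels is used. Our base field $k$ is algebraically closed of characteristic zero.

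\subsection{Deformation theory}

The first theorem is \cite[Theorem A]{booth}, which removes a smoothness hypothesis from work of Efimov--Lunts--Orlov \cite{elo}.

\begin{thma}[\ref{thmA}]
Let $e$ be an idempotent in a $k$-algebra $A$, such that $A/AeA$ is local and every $H^j(\dq)$ is finite-dimensional. Write $S$ for the simple $A/AeA$-module, viewed as a right $A$-module. Then there is a connective pro-Artinian dga $P$, unique up to weak equivalence, whose limit is quasi-isomorphic to $\dq$. For connective Artinian local dgas $\Gamma$, there is a natural bijection
$$\Def_A(S)(\Gamma)\cong[P,\Gamma]$$
between framed deformations of $S$ and homotopy classes of maps of pro-Artinian dgas.
\end{thma}

The proof in \cite{booth} has two halves. One shows that $\dq$ is its own double Koszul dual, by strictifying its Postnikov tower through a comparison of derived derivations. The other shows that the double Koszul dual prorepresents framed deformations, using Maurer--Cartan elements, Deligne groupoids and an abstract representability theorem. The later treatment \cite{boothpoint}, which also gives simplicial and multi-pointed refinements that we do not consider, again goes through the double Koszul dual. Fushimi \cite{fushimi} has since proved the double duality theorem using t-structures and weight structures; this replaces the first half, but not the second.

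Our argument runs as follows. Resolve $\dq$ by a free algebra $F$ with finitely many generators in each degree, and let $\hat F$ be the algebra of power series in the same generators. A power series without constant term can be sorted by first letters, exactly as a polynomial can. This says that $k\lot_F\hat F\simeq k$, so $F\to\hat F$ is a quasi-isomorphism by Nakayama's lemma (\ref{complete}). The truncations of $\hat F$ form the pro-Artinian dga $P$. On the other side, a framed deformation over $\Gamma$ is a bimodule which is free of rank one over $\Gamma$ up to homotopy. Since $F$ is free, its action can be transferred to $\Gamma$ one generator at a time, and this gives a map $F\to\Gamma$ which is unique up to homotopy (\ref{defhom}).

The ingredients have precedents. The resolution is built by Tate's method of killing cycles \cite{tate}. The finiteness lemma \ref{finite} that feeds it is a case of a result of Kalck and Yang \cite[2.5]{ky}, and a truncation argument like ours appears in \cite[\S3]{fushimi}. Pan \cite[\S5]{pan} compares certain Ginzburg dgas with their completions, much as in \ref{complete}. The relation between dga maps and bimodules of rank one belongs to To\"en's derived Morita theory \cite{toen}, and its underived form is used by Segal \cite{segal} to deform one-dimensional modules. We prove all of these statements in the form in which we need them.

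\subsection{Hypersurface singularities}

For $\sigma\in k\llbracket x\rrbracket:=k\llbracket x_1,\ldots,x_n\rrbracket$, the \textbf{Tyurina algebra} is $\Ty(\sigma):=k\llbracket x\rrbracket/(\sigma,\partial_1\sigma,\ldots,\partial_n\sigma)$.

\begin{thmb}[\ref{thmB}]
Let $R=k\llbracket x_1,\ldots,x_n\rrbracket/\sigma$ have an isolated singularity, and let $M$ be a maximal Cohen--Macaulay $R$-module which is not free. Put $A=\End_R(R\oplus M)$ and $e=\mathrm{id}_R$. Then there is a $k$-algebra isomorphism $HH^0(\dq)\cong\Ty(\sigma)$. Consequently $R$ is determined up to isomorphism by $n$ and the quasi-isomorphism class of $\dq$.
\end{thmb}

This contains \cite[Theorem B]{booth}, where one also assumes that $M$ generates the singularity category, that $A/AeA$ is local, and that the $H^j(\dq)$ are finite-dimensional. The version in \cite{boothsing} asks that $M$ be indecomposable and not free. Both proofs rebuild the dg singularity category by a derived localisation of $\dq$, and then quote the theorem of Hua and Keller \cite{hk} that the zeroth Hochschild cohomology of this category is $\Ty(\sigma)$. That theorem rests on Keller's comparison with singular Hochschild cohomology \cite{keller}, which in turn needs the smoothness of bounded derived categories \cite{els}.

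We keep one idea from \cite{booth}, namely that $\dq$ is a truncated stable endomorphism dga, and reprove it from a short exact sequence (\ref{trunc}). We then compute $HH^0$ by hand (\ref{hh}). The method is Dyckerhoff's stabilisation of the diagonal \cite{dyck}, with the periodicity element $u$ treated as one more variable: the Tyurina ideal appears because it is the Jacobian ideal of $u\sigma$. Graded versions of Dyckerhoff's computation are in \cite{pv} and \cite{bfk}, and related $k$-linear computations for Hochschild homology are in \cite{bw}. The results we quote are the classical description of Cohen--Macaulay modules by matrix factorisations (\ref{eisenbud}) and the Mather--Yau theorem (\ref{my}).

\subsection{Notation and conventions}

Differentials have degree $1$, and $\tau_{\leq i}$, $\tau_{\geq i}$ are the good truncations. Modules are right dg modules unless we say otherwise. A dga is \textbf{connective} if it vanishes in positive degrees, and \textbf{cohomologically locally finite} if each of its cohomology groups is finite-dimensional. Over a connective dga, truncations of modules are modules, and a bounded above module which is free as a graded module is cofibrant. An \textbf{Artinian local} dga is a finite-dimensional augmented dga $\Gamma$ whose augmentation ideal $\m_\Gamma$ is nilpotent, and a \textbf{pro-Artinian} dga is a pro-object in the category of these. We write $\thick(Z)$ for the thick subcategory generated by an object $Z$. For a dga $B$ we put $B^{\mathrm{e}}:=B\otimes_kB^\op$. The algebra $HH^0(B):=\End_{D(B^{\mathrm e})}(B)$ depends only on the quasi-isomorphism class of $B$.

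\subsection{Structure of the paper}

Section 2 constructs $P$ (\ref{model}), and Section 3 identifies framed deformations with homotopy classes of maps (\ref{defhom}). Section 4 recalls the derived quotient and deduces Theorem A. Section 5, which is independent of Sections 2 and 3, proves Theorem B.

\section{Power series}

In this section $Q$ denotes a connective, cohomologically locally finite dga such that $H^0Q$ is local. The residue field of $H^0Q$ is $k$, so $Q$ has a unique augmentation. We will show that $Q$ is quasi-isomorphic to an algebra of power series (\ref{complete}), and read off its pro-Artinian structure (\ref{model}).

\subsection{Free resolutions and their completions}

\begin{lem}[Nakayama]\label{nak}
Let $B$ be a connective augmented dga with $H^0B$ Artinian local, and let $N$ be a left $B$-module with $H^jN=0$ for $j>i$. If $H^i(k\lot_BN)$ is finite-dimensional, or zero, then so is $H^iN$. In particular, if $k\lot_BN$ is acyclic then so is $N$.
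\end{lem}
\begin{proof}
We have $H^i(k\lot_BN)\cong H^iN/\mathfrak rH^iN$, where the radical $\mathfrak r$ of $H^0B$ is nilpotent. So lifts of a basis of this space generate $H^iN$ over the finite-dimensional algebra $H^0B$. The last claim follows by descending induction on $i$.
\end{proof}

Call a dga $F$ \textbf{semifree} if its underlying graded algebra is a tensor algebra $k\langle V\rangle$, with $V$ in nonpositive degrees. The differential of a generator involves only generators of higher degree, so $F$ is cofibrant. When $F$ is augmented, we subtract constants from the generators so that $V$ lies in the augmentation ideal $\m$. Then $\m=V\otimes F$ is a cofibrant right module. Hence for every left module $N$ we have
\begin{equation}\label{cone}
k\lot_FN\simeq\mathrm{cone}(V\otimes N\to N),
\end{equation}
where $V\otimes N$ carries the differential of $\m\otimes_FN$ and the map is multiplication.

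\begin{lem}\label{finite}
Let $F$ be an augmented semifree dga with finitely many generators. If $H^0F$ is Artinian local, then $F$ is cohomologically locally finite.
\end{lem}
\begin{proof}
The left modules $N$ for which $k\lot_FN$ has finite-dimensional total cohomology form a triangulated category $\mathcal T$. It contains $F$, and by \eqref{cone} it contains $k$. Suppose that $H^jF$ is finite-dimensional for $j>i$. Then $\tau_{\geq i+1}F$ is a finite extension of shifts of $k$, so it lies in $\mathcal T$. Therefore $\tau_{\leq i}F$ lies in $\mathcal T$, and $H^iF$ is finite-dimensional by \ref{nak}.
\end{proof}

\begin{prop}\label{complete}
There is a quasi-isomorphism $F\to Q$ in which $F$ is semifree with finitely many generators in each degree. The map from $F$ to its degreewise completion $\hat F:=\varprojlim_rF/\m^r$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
The algebra $H^0Q$ is finite-dimensional, hence finitely presented. Lifting a finite presentation gives a semifree dga with finitely many generators, in degrees $0$ and $-1$, and a map to $Q$ which is bijective on $H^0$. Now take $i=-1,-2,\ldots$ in turn. First adjoin finitely many cocycles of degree $i$ to make the map surjective on $H^i$. Then adjoin generators of degree $i-1$ to kill its kernel on $H^i$; by \ref{finite}, finitely many suffice. Neither step alters $H^j$ for $j>i$. We take $F$ to be the union.

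An element of $\hat F^i$ is a formal series of words in the finitely many generators of degree at least $i$. Sorting the words by their first letter shows that $V\otimes\hat F\to\hat F$ is injective with cokernel $k$. By \eqref{cone}, the map $F\to\hat F$ becomes a quasi-isomorphism on applying $k\lot_F-$. Its cone is bounded above, and so is acyclic by \ref{nak}.
\end{proof}

\subsection{The pro-Artinian structure}

A \textbf{homotopy} between augmented dga maps $\phi,\psi:F\to\Gamma$ is a linear map $h:F\to\Gamma$ of degree $-1$ such that
\begin{equation}\label{htpy}
h(ab)=h(a)\psi(b)+(-1)^{|a|}\phi(a)h(b),\qquad dh+hd=\psi-\phi.
\end{equation}
Since $F$ is connective, $h$ lands in $\m_\Gamma$. So a triple $(\phi,\psi,h)$ is the same as an augmented map from $F$ to $\Gamma^I:=k\oplus(\m_\Gamma\otimes I)$, where $I$ is the three-dimensional dga of cochains on the interval.

The symbol $[-,-]$ in Theorem A denotes maps in the homotopy category of pro-Artinian dgas, for the model structure dual to the one on conilpotent coalgebras \cite[\S1.3]{lefevre}. We need only its basic features. Every object is fibrant, and the limit of a trivial fibration is a surjective quasi-isomorphism. A map of connective objects is a weak equivalence precisely when its limit is a quasi-isomorphism. Finally, if $\Gamma$ is Artinian local then $\Gamma^I$ is a path object for it, because $\Gamma^I\to\Gamma\times_k\Gamma$ is onto and $\Gamma\to\Gamma^I$ is a filtered quasi-isomorphism for the filtration by powers of $\m_\Gamma$. The same statements hold in the model category of connective pro-Artinian dgas (cf.\ \cite{pridham}), with $\tau_{\leq0}\Gamma^I$ as path object, so what follows may be read in either category.

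\begin{thm}\label{model}
Let $F$ be as in \ref{complete}, and put $P:=\{\tau_{\geq-r}(F/\m^r)\}_{r\geq1}$.
\begin{enumerate}
\item $P$ is a connective pro-Artinian dga whose limit is quasi-isomorphic to $Q$, and any other such is weakly equivalent to $P$.
\item If $\Gamma$ is a connective Artinian local dga, then $[P,\Gamma]$ is naturally the set of homotopy classes of augmented maps $F\to\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
The levels of $P$ are Artinian local, and $\varprojlim P=\hat F\simeq Q$ by \ref{complete}. An augmented map from $F$ to an Artinian local dga kills $\m^r$ and all elements of degree less than $-r$ once $r$ is large, so it factors through a level of $P$. Hence, for every pro-Artinian dga $P'$,
\begin{equation}\label{adj}
\Hom(P,P')=\Hom_{\mathrm{aug}}(F,\varprojlim P').
\end{equation}
Since $F$ lifts against surjective quasi-isomorphisms, it follows that $P$ is cofibrant. Taking $P'=\Gamma$ and $P'=\Gamma^I$ in \eqref{adj} now gives the second claim.

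Suppose that $P'$ is connective and that $Q\cong\varprojlim P'$ in the homotopy category of dgas. As $F$ is cofibrant, this isomorphism is represented by a quasi-isomorphism $F\to\varprojlim P'$, which respects augmentations because $F$ has only one. By \eqref{adj} it extends to a map $P\to P'$. This is a weak equivalence because $F\to\hat F$ is a quasi-isomorphism.
\end{proof}

\begin{rmk}
The object $P$ agrees with the one used in \cite{booth}. Indeed, \eqref{adj} says that $P$ is the value of the derived pro-Artinian completion functor on $Q$. One may compute this from the cobar--bar resolution of $Q$ instead of from $F$, and the result is then the continuous double Koszul dual. So double duality for $Q$ is a consequence of \ref{complete}. We will not need this.
\end{rmk}

\section{Deformation theory}

In this section we show that framed deformations over a semifree dga are homotopy classes of maps (\ref{defhom}). Throughout, $\Gamma$ is a connective Artinian local dga.

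\subsection{Framed deformations}

\begin{defn}\label{framed}
Let $B$ be a connective augmented dga, and let $S$ be the $B$-module $k$. A \textbf{deformation} of $S$ over $\Gamma$ is a $\Gamma$-$B$-bimodule $X$ together with an isomorphism $f:k\lot_\Gamma X\to S$ in $D(B)$. A \textbf{framing} is a trivialisation of the underlying deformation of vector spaces: an isomorphism $\nu:X\to\Gamma$ in the derived category of left $\Gamma$-modules which reduces to $f$. We write $\Def_B(S)(\Gamma)$ for the set of triples $(X,f,\nu)$, up to isomorphisms in $D(\Gamma^\op\otimes B)$ compatible with $f$ and $\nu$. It is a functor of $\Gamma$ by derived base change.
\end{defn}

\begin{rmk}
This is the functor $\mathrm{Def}^{\mathrm{fr},\leq0}$ of \cite{booth}, with the sides of the two actions made explicit. Letting $\Gamma$ act on the right would replace $\Gamma$, and hence the prorepresenting object, by its opposite.
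\end{rmk}

A framing is determined by the class $[x]=\nu^{-1}(1)\in H^0X$. Since $\End_{D(B)}(S)=k$, there is exactly one isomorphism $k\lot_\Gamma X\to S$ sending $1\otimes[x]$ to $1$, so $f$ carries no further information. We may therefore regard a framed deformation as a pair $(X,[x])$ such that
\begin{equation}\label{pair}
\Gamma\to X,\ \gamma\mapsto\gamma x\ \text{ is a quasi-isomorphism,}\qquad\text{and}\qquad k\lot_\Gamma X\cong S\ \text{ in }D(B).
\end{equation}
An isomorphism of such pairs is any morphism in $D(\Gamma^\op\otimes B)$ that preserves the marked class; it is invertible by the first condition. A quasi-isomorphism of connective augmented dgas induces equivalences of these derived categories, and hence an isomorphism of framed deformation functors.

\subsection{Deformations as homotopy classes}

Let $F=k\langle V\rangle$ be an augmented semifree dga. For a dga map $\phi:F\to\Gamma$, let $\Gamma_\phi$ be the $\Gamma$-$F$-bimodule $\Gamma$ on which $F$ acts through $\phi$. The pair $(\Gamma_\phi,[1])$ satisfies \eqref{pair} if and only if $\phi$ respects augmentations.

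\begin{lem}\label{maps}
Let $X$ be a $\Gamma$-$F$-bimodule and $x\in X^0$ a cocycle. There is a morphism $\Gamma_\phi\to X$ in the derived category sending $[1]$ to $[x]$ if and only if there is a linear map $h:F\to X$ of degree $-1$ with
\begin{equation}\label{der}
h(ab)=h(a)b+(-1)^{|a|}\phi(a)h(b),\qquad dh(a)+h(da)=xa-\phi(a)x.
\end{equation}
\end{lem}
\begin{proof}
Let $K$ be the kernel of the action map $\Gamma\otimes F\to\Gamma_\phi$. Then $K=\Gamma_\phi\otimes_F\ker(F\otimes F\to F)$, so $\delta(a):=1\otimes a-\phi(a)\otimes1$ is the universal derivation from $F$ to a $\Gamma$-$F$-bimodule. In particular $K$ is free on $\delta(V)$ as a graded bimodule, and hence cofibrant. By the exact triangle $K\to\Gamma\otimes F\to\Gamma_\phi\to$, the required morphism exists if and only if the map $\Gamma\otimes F\to X$ given by $x$ restricts to a nullhomotopic map on $K$. This restriction sends $\delta(a)$ to $xa-\phi(a)x$, and composition with $\delta$ identifies its nullhomotopies with the maps $h$ satisfying \eqref{der}.
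\end{proof}

\begin{prop}\label{defhom}
The assignment $\phi\mapsto(\Gamma_\phi,[1])$ is a bijection, natural in $\Gamma$, from homotopy classes of augmented maps $F\to\Gamma$ to $\Def_F(S)(\Gamma)$.
\end{prop}
\begin{proof}
For $g:\Gamma\to\Gamma'$ we have $\Gamma'\lot_\Gamma\Gamma_\phi=\Gamma'_{g\phi}$, which gives naturality. When $(X,x)=(\Gamma_\psi,1)$, the equations \eqref{der} are the equations \eqref{htpy}. So by \ref{maps} the assignment is well defined and injective.

Now let $(X,[x])$ be any framed deformation. We construct $\phi$ and $h$ satisfying \eqref{der}. Suppose that they have been defined on the sub-dga generated by $V^{>i}$; for $i=0$ this is $k$, and we put $h(1)=0$. Let $v$ belong to a basis of $V^i$. Then $\phi(dv)$ and $h(dv)$ are already defined, and \eqref{der} for $a=dv$ gives
$$d\big(xv-h(dv)\big)=\phi(dv)x.$$
Since $\gamma\mapsto\gamma x$ is injective on cohomology, the cocycle $\phi(dv)$ equals $d\gamma$ for some $\gamma\in\Gamma^i$. Then $xv-h(dv)-\gamma x$ is a cocycle. By surjectivity on cohomology, we may add a cocycle to $\gamma$ so that
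$$xv-h(dv)-\gamma x=dy$$
for some $y\in X^{i-1}$. Put $\phi(v):=\gamma$ and $h(v):=y$. Extend $\phi$ multiplicatively, and extend $h$ by the first equation of \eqref{der}. The two sides of the second equation are derivations which agree on generators, so they are equal. This completes the induction.

By \ref{maps} there is a morphism $\Gamma_\phi\to X$ sending $[1]$ to $[x]$. It is invertible by \eqref{pair}. Hence $(\Gamma_\phi,[1])$ also satisfies \eqref{pair}, so $\phi$ is augmented and maps to $(X,[x])$.
\end{proof}

\section{The derived quotient}

In this section we recall the derived quotient, check that passing to it does not change the deformations of $S$, and deduce Theorem A.

\subsection{Modules over the derived quotient}

Let $A$ be a connective dga and $e\in A^0$ an idempotent. By \cite[9.6]{bcl}, the \textbf{derived quotient} $\dq$ is modelled by Drinfeld's construction \cite{drinfeld}
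$$Q:=A\langle t\rangle/(et=t=te),\qquad|t|=-1,\quad dt=e,$$
which the reader may take as the definition. It is connective, and $H^0Q=A/AeA$ when $A$ is an ordinary algebra. Filter $Q$ by the number of occurrences of $t$. The graded pieces are $A$ and the $A$-bimodules
\begin{equation}\label{pieces}
Ae\otimes(eAe)^{\otimes(r-1)}\otimes eA\,[r],\qquad r\geq1.
\end{equation}
It follows that $Q$ is a cofibrant left $A$-module, so that $-\otimes_AQ$ is exact and preserves quasi-isomorphisms. It also follows that a quasi-isomorphism $A'\to A$ matching the idempotents induces a quasi-isomorphism $Q'\to Q$.

\begin{lem}[cf.\ {\cite[\S4]{bcl}}]\label{local}
If $X$ is an $A$-module with $Xe$ acyclic, then the unit $X\to X\otimes_AQ$ is a quasi-isomorphism. If $X$ is a $Q$-module, then $Xe$ is acyclic and the counit $X\otimes_AQ\to X$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By \eqref{pieces}, the cokernel $X\otimes_A(Q/A)$ of the unit has an exhaustive increasing filtration whose pieces are tensor products over $k$ with $Xe$ as a factor. This gives the first claim. If $X$ is a $Q$-module then multiplication by $t$ contracts $Xe$, and the counit is left inverse to the unit.
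\end{proof}

\subsection{Prorepresentability}

\begin{thm}\label{thmA}
Let $e$ be an idempotent in a $k$-algebra $A$, with $A/AeA$ local and $Q=\dq$ cohomologically locally finite. Let $S$ be the simple $A/AeA$-module. Up to weak equivalence there is a unique connective pro-Artinian dga $P$ with $\varprojlim P\simeq Q$, and $\Def_A(S)\cong[P,-]$ as functors on connective Artinian local dgas.
\end{thm}
\begin{proof}
Take $F\to Q$ and $P$ as in \ref{complete} and \ref{model}; this gives existence and uniqueness. By \ref{local}, restriction identifies $D(\Gamma^\op\otimes Q)$ with the full subcategory of $D(\Gamma^\op\otimes A)$ on those $X$ with $Xe$ acyclic, and likewise without $\Gamma$. Every framed deformation $X$ of the $A$-module $S$ lies in this subcategory. Indeed, the left $\Gamma$-module $Xe$ is a summand of $X\simeq\Gamma$, and $k\lot_\Gamma Xe\simeq Se=0$, so \ref{nak} applies. This proves the first of the natural isomorphisms
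$$\Def_A(S)\cong\Def_Q(S)\cong\Def_F(S)\cong[P,-].$$
The second holds because $F\to Q$ is a quasi-isomorphism, and the third combines \ref{defhom} with \ref{model}.
\end{proof}

\begin{rmk}
The proof works over any field, provided that $S$ is one-dimensional.
\end{rmk}

\section{Partial resolutions of hypersurfaces}

In this section we express the derived quotient as a truncation of the endomorphism dga of a matrix factorisation (\ref{trunc}), compute the zeroth Hochschild cohomology of the latter (\ref{hh}), and deduce Theorem B.

\subsection{Matrix factorisations}

Let $W$ be an element of degree $2$ in a commutative ring concentrated in even degrees. A \textbf{factorisation} of $W$ is a graded module with an endomorphism $d$ of degree $1$ such that $d^2=W$. It is a \textbf{matrix factorisation} if the module is free of finite rank. The factorisations of $W$ form a dg category with triangulated homotopy category, and thick subcategories will be taken there. Tensor products add the elements $W$, and the dual $Y^\vee$ of a matrix factorisation $Y$ of $W$ is a matrix factorisation of $-W$. A factorisation of $0$ is a dg module.

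\begin{setup}\label{setup}
Let $R=k\llbracket x\rrbracket/\sigma$ be an isolated hypersurface singularity, so that $\partial_1\sigma,\ldots,\partial_n\sigma$ is a regular sequence generating an ideal of finite codimension in $k\llbracket x\rrbracket$. Let $M$ be a non-free maximal Cohen--Macaulay $R$-module. Put $N:=R\oplus M$, $A:=\End_R(N)$, $e:=\mathrm{id}_R$, and $O:=k\llbracket x\rrbracket[u^{\pm1}]$ with $|u|=2$.
\end{setup}

A pair $(\alpha,\beta)$ of square matrices over $k\llbracket x\rrbracket$ with $\alpha\beta=\beta\alpha=\sigma$ defines a matrix factorisation $X$ of $u\sigma$ over $O$, with differentials $\alpha:X^{-1}\to X^0$ and $u\beta:X^0\to X^1$. We use the following classical facts.

\begin{thm}[{\cite[\S\S5--6]{eisenbud}, \cite[7.4]{yoshino}, \cite[4.4.1]{buchweitz}}]\label{eisenbud}
Every maximal Cohen--Macaulay $R$-module is $\mathrm{coker}\,\alpha$ for some pair $(\alpha,\beta)$ which is a direct sum of copies of $(\sigma,1)$ and a pair with entries in the maximal ideal. If $X$ is the corresponding matrix factorisation, then $T:=X/\sigma X$ is an acyclic complex of finite free $R$-modules, $\Hom_R(T,R)$ is acyclic, and the dga map $\End_O(X)\to\End_R(T)$ is a quasi-isomorphism.
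\end{thm}

The last assertion holds because the homotopy categories of matrix factorisations and of acyclic complexes of finite free modules are both equivalent, by taking cokernels, to the stable category of maximal Cohen--Macaulay modules.

Fix such a factorisation $X=X_R\oplus X_M$ for $N$, where $X_R$ comes from $(\sigma,1)$, and write $T=T_R\oplus T_M$ and $E:=\End_O(X)$. The complex $T_R$ is contractible. Since $M$ is not free, $X$ has a nonzero summand whose differential vanishes modulo $(x)$.

\subsection{The derived quotient as a truncation}

\begin{prop}\label{trunc}
The dgas $\dq$ and $\tau_{\leq0}E$ are quasi-isomorphic.
\end{prop}
\begin{proof}
By \ref{eisenbud} we may replace $\tau_{\leq0}E$ by $B:=\tau_{\leq0}\End_R(T)$. Let $T^+\subseteq T$ be the subcomplex of terms in positive degrees, so that $T^-:=T/T^+$ is a free resolution of $N$. Let $A'\subseteq B$ be the sub-dga of maps which preserve $T^+$. Since $C:=\Hom_R(T^+,T^-)$ lives in negative degrees, there is an exact sequence of right $A'$-modules
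$$0\to A'\to B\to C\to0.$$

The endomorphisms of $T$, of all degrees, which preserve $T^+$ map onto $\End_R(T^-)$ with kernel $\Hom_R(T,T^+)$. This kernel is acyclic: it is the limit of the tower of surjections $\Hom_R(T,T^+/T^{>r})$, each term of which is a finite extension of shifts of $\Hom_R(T,R)$. So $H^jA'=\Ext^j_R(N,N)$ for $j\leq0$, and $A'\to H^0A'=A$ is a quasi-isomorphism. The projection onto $T_R$ is an idempotent lifting $e$, which we also call $e$. Let $Q'\simeq\dq$ be Drinfeld's construction for $(A',e)$. Sending $t$ to a contraction of $T_R$ defines a dga map $Q'\to B$, which factors as
$$Q'=A'\otimes_{A'}Q'\longrightarrow B\otimes_{A'}Q'\longrightarrow B.$$
The second arrow is a quasi-isomorphism by \ref{local}, so it remains to show that $C\otimes_{A'}Q'$ is acyclic.

Filter $C$ by the submodules $\Hom_R(T^+,(T^-)^{\geq-r})$. The filtration is exhaustive for degree reasons, and its pieces are finite sums of shifts of the $A'$-module
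$$\Hom_R(T^+,R)\simeq\Hom_R(T^-,R)[1]\simeq\Hom_R(N,R)[1]=eA[1]\simeq eA'[1].$$
Here the first two quasi-isomorphisms come from the acyclicity of $\Hom_R(T,R)$. Finally, $eA'\otimes_{A'}Q'=eQ'$ is contracted by $t$.
\end{proof}

\begin{cor}\label{hhtrunc}
There is an algebra isomorphism $HH^0(\dq)\cong HH^0(E)$.
\end{cor}
\begin{proof}
By \ref{trunc} we may use the model $Q:=\tau_{\leq0}E$. The dga $E$ is obtained from $Q$ by inverting the central cocycle $u^{-1}$. So $-\otimes_{Q^{\mathrm e}}E^{\mathrm e}$ is a central localisation; it preserves quasi-isomorphisms and sends the bimodule $Q$ to $E$. By adjunction, the resulting algebra map $HH^0(Q)\to HH^0(E)$ is the map
$$\Hom_{D(Q^{\mathrm e})}(Q,\tau_{\leq0}E)\to\Hom_{D(Q^{\mathrm e})}(Q,E).$$
This is bijective because $Q^{\mathrm e}$ and $Q$ are connective.
\end{proof}

\subsection{Hochschild cohomology}

To study $E$-bimodules we double the variables, including $u$. Put
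$$O_2:=k\llbracket x,y\rrbracket[u^{\pm1},v^{\pm1}],\qquad W:=u\sigma(x)-v\sigma(y),\qquad\kappa:=O_2/(x,y)=k[u^{\pm1},v^{\pm1}].$$
Unadorned $\Hom$s and tensor products of factorisations are taken over their base ring. We begin with three standard observations.

\begin{lem}\label{tools}\hfill
\begin{enumerate}
\item Some power of each $x_i$ is a coboundary in $E$. Some power of each $x_i$ and each $y_i$ acts nullhomotopically on any matrix factorisation of $W$.
\item Let $Z$ be a factorisation over any base ring, and let $K$ be the Koszul complex on finitely many elements of degree zero, each of which has a power acting nullhomotopically on $Z$. Then $Z\in\thick(Z\otimes K)$.
\item Every matrix factorisation of $0$ over $O_2$ lies in $\thick(O_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Differentiating the matrix identity $d^2=W$ with respect to any variable gives $d(\partial d)+(\partial d)d=\partial W$. The partial derivatives of $W$ are, up to units, $\sigma(x)$, $\sigma(y)$, the $\partial_i\sigma(x)$ and the $\partial_i\sigma(y)$. The ideal they generate contains a power of each $x_i$ and $y_i$. The same argument applies to $u\sigma$.

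2. By induction we may assume that there is one element $z$, so that $Z\otimes K$ is the cone of $z:Z\to Z$. By the octahedral axiom the cone of $z^r$ lies in $\thick(Z\otimes K)$, and for large $r$ this cone is $Z\oplus Z[1]$.

3. The graded ring $O_2$ is noetherian of finite global dimension. Resolving the cohomology of the given dg module $Z$ therefore produces a quasi-isomorphism $G\to Z$, with $G\in\thick(O_2)$ projective as a graded module. The cone is acyclic and graded projective. Its module of cocycles is an arbitrarily high syzygy, hence projective, so the cone is contractible.
\end{proof}

Let $X_1$ and $X_2$ be the base changes of $X$ to $O_2$ in the variables $(x,u)$ and $(y,v)$ respectively. Then $Y:=X_1\otimes X_2^\vee$ is a matrix factorisation of $W$. Put $\tilde E:=\End(Y)=E^{\mathrm e}\otimes_{O\otimes_kO}O_2$. The first part of the next lemma is an analogue of Takahashi's generation theorem \cite{takahashi}, proved by tensoring in the spirit of \cite{stevenson}.

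\begin{lem}\label{gen}
Every matrix factorisation $Z$ of $W$ lies in $\thick(Y)$. Moreover, the dga map $E^{\mathrm e}\to\tilde E$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $K\simeq\kappa$ be the Koszul complex on $(x,y)$. Choose a nonzero free summand $Y_0$ of the factorisation $Y$ whose differential vanishes modulo $(x,y)$. Then $K\otimes Y_0^\vee\otimes Y_0$ is quasi-isomorphic to $\kappa\otimes Y_0^\vee\otimes Y_0$, which is a nonzero sum of shifts of $\kappa$. By \ref{tools}(3), it is homotopy equivalent to the corresponding sum of shifts of $K$. Hence a shift of $Z\otimes K$ is a homotopy summand of
$$(Z\otimes K\otimes Y_0^\vee)\otimes Y_0.$$
The bracket is a matrix factorisation of $0$, so this object lies in $\thick(Y_0)$ by \ref{tools}(3). Since $Z\in\thick(Z\otimes K)$ by \ref{tools}(1) and (2), the first claim follows.

The sequence $(x,y)$ is regular in both $O\otimes_kO$ and $O_2$, with the same quotient $\kappa$. So $E^{\mathrm e}\to\tilde E$ becomes a quasi-isomorphism after tensoring with the Koszul complex on $(x,y)$ over $O\otimes_kO$. Its cone is an $E^{\mathrm e}$-module, on which powers of the $x_i$ and $y_i$ act nullhomotopically by \ref{tools}(1). The cone is therefore acyclic by \ref{tools}(2).
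\end{proof}

\begin{prop}\label{hh}
The central action of $k\llbracket x\rrbracket$ on $E$ induces an algebra isomorphism $\Ty(\sigma)\cong HH^0(E)$.
\end{prop}
\begin{proof}
Put $z_0:=u-v$, and $z_i:=x_i-y_i$ for $1\leq i\leq n$. The module $D:=O_2/(z_0,\ldots,z_n)\cong O$, with zero differential, is a factorisation of $W$. The $\tilde E$-module $\Hom(Y,D)=\Hom(X_1,X_2)\otimes D$ restricts along $E^{\mathrm e}\to\tilde E$ to the diagonal bimodule $E$.

Write $W=\sum_{i=0}^nz_iw_i$, with $w_0=\sigma(y)$ and $\sum_{i\geq1}z_iw_i=u(\sigma(x)-\sigma(y))$. The images of $w_0,w_1,\ldots,w_n$ in $D$ are $\sigma,u\partial_1\sigma,\ldots,u\partial_n\sigma$. Let $\Delta$ be the exterior algebra over $O_2$ on generators $\theta_i$ of degree $|z_i|-1$, with differential
$$\delta+\sum_iw_i\theta_i,\qquad\text{where }\delta:=\sum_iz_i\,\partial/\partial\theta_i.$$
This is a matrix factorisation of $W$, and the projection $\pi:\Delta\to D$ is a closed morphism.

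We claim that $\pi$ induces a quasi-isomorphism $\Hom(Y,\Delta)\to\Hom(Y,D)$. This map is onto, and its kernel is exact for $\delta$ because the $z_i$ form a regular sequence. Note that $\delta$ is the only part of the differential which lowers exterior degree. If $c$ is a cocycle in the kernel, then its component of lowest exterior degree is killed by $\delta$, and so equals $\delta b$ for some $b$ of the next exterior degree. Then $c-db$ begins in a higher exterior degree than $c$ does. After finitely many such steps we reach zero, which proves the claim.

For a factorisation $Z$ of $W$, consider the natural map
$$H^*\Hom(Z,D)\to\Ext^*_{\tilde E}\big(\Hom(Y,Z),\Hom(Y,D)\big).$$
It is bijective for $Z=Y$, hence for all $Z\in\thick(Y)$, and hence for $Z=\Delta$ by \ref{gen}. Together with the claim and the second part of \ref{gen}, this gives a $k\llbracket x\rrbracket$-linear isomorphism
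$$H^0\Hom(\Delta,D)\cong HH^0(E)$$
which sends $[\pi]$ to $1$.

The complex $\Hom(\Delta,D)$ is the Koszul complex over $O$ on $\sigma,u\partial_1\sigma,\ldots,u\partial_n\sigma$, with $\pi$ as its unit. The last $n$ elements form a regular sequence, with quotient $J:=O/(\partial_1\sigma,\ldots,\partial_n\sigma)$. So the complex is quasi-isomorphic to the cone of $\sigma:J\to J$. As $J$ is concentrated in even degrees, $H^0$ of this cone is $J^0/\sigma=\Ty(\sigma)$, generated by $[\pi]$. Thus the algebra map $k\llbracket x\rrbracket\to HH^0(E)$ is onto, and its kernel is $(\sigma,\partial_1\sigma,\ldots,\partial_n\sigma)$.
\end{proof}

\subsection{The recovery theorem}

As in the earlier proofs, the last step is the formal Mather--Yau theorem.

\begin{thm}[{\cite[Proposition 2.1]{gp}}]\label{my}
Let $\sigma_1,\sigma_2\in k\llbracket x_1,\ldots,x_n\rrbracket$ define isolated hypersurface singularities. If the $k$-algebras $\Ty(\sigma_1)$ and $\Ty(\sigma_2)$ are isomorphic, then so are $k\llbracket x\rrbracket/\sigma_1$ and $k\llbracket x\rrbracket/\sigma_2$.
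\end{thm}

\begin{thm}\label{thmB}
In Setup \ref{setup} there is an algebra isomorphism $HH^0(\dq)\cong\Ty(\sigma)$. If $(R_1,M_1)$ and $(R_2,M_2)$ are as in Setup \ref{setup}, with the same $n$, and their derived quotients are quasi-isomorphic, then $R_1\cong R_2$.
\end{thm}
\begin{proof}
The first claim combines \ref{hhtrunc} and \ref{hh}. Quasi-isomorphic dgas have isomorphic $HH^0$, so the second claim follows from \ref{my}.
\end{proof}

\begin{rmk}
If $M$ is free then $AeA=A$. So the assumption in \cite[Theorem B]{booth} that $A/AeA$ is local, and in particular nonzero, places us in Setup \ref{setup}.
\end{rmk}

\end{document}
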